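\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\qed}{ $\blacksquare$}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M(E,I)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.} }
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear stabilization and exact relaxation rates\\ for a constrained 2-D Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the planar Navier-Stokes equation constrained to keep the energy and the moment of inertia fixed, Caglioti, Pulvirenti and Rousset constructed global classical solutions when the entropy is almost minimal. They also proved convergence to the mean-field vortex, without a rate. We remove the condition on the entropy: the solution stays classical if the datum is close to some symmetric decreasing function, with a threshold independent of the viscosity $\nu$. We then determine the optimal exponential rates of convergence. For rapidly decaying data the rate is of order $\nu$ for the vorticity and of order $\sqrt\nu$, with an explicit constant, for its non-radial part.
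\end{abstract}

\section{Introduction}
Consider the constrained vorticity equation in $\mathbb R^2$
\begin{equation}\label{eq}
\pa_t\om+u\cdot\nabla\om=\nu\dv(\nabla\om-b\,\om\nabla\psi-a\,\om x),
\end{equation}
where $\psi=\psi_\om=-\frac1{2\pi}\log|\cdot|*\om$ and $u=\nabla^\perp\psi=(\pa_2\psi,-\pa_1\psi)$. The unknown lies in the set $\cM$ of probability densities with
$$\int x\,\om=0,\qquad E(\om):=\frac12\int\psi\om=E,\qquad I(\om):=\frac12\int|x|^2\om=I .$$
Put $Z=\int\om^2$, $Q=\int\om|\nabla\psi|^2$ and $V=-1/4\pi$. The constraints are preserved if
\begin{equation}\label{ab}
b=\frac{2IZ+2V}{D},\qquad D=2IQ-V^2,\qquad 2+bV+2aI=0 .
\end{equation}
These formulas, in which $I$ is always the prescribed number, define $a(\om)$, $b(\om)$ and $D(\om)$. The entropy $S=\int\om\log\om$ then satisfies
\begin{equation}\label{H}
\dot S=-\nu J(\om),\qquad J(\om)=\int\om\,|\nabla\log\om-b\nabla\psi-ax|^2 .
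\end{equation}
The equation appears in the kinetic theory of Chavanis \cite{Ch}, and was proposed in \cite{CPR0} as a model for the intermediate asymptotics of planar flows. A different constrained model is studied in \cite{BDM}.

We assume throughout that $E$ exceeds the energy of the circular patch with moment of inertia $I$, that is
$$\Theta:=4Ie^{8\pi E-1/2}>1 .$$
By \cite[Appendix]{CPR}, $S$ has a unique minimizer $\om_*$ on $\cM$. It is a radial function proportional to $e^{b_*\psi_*+a_*|x|^2/2}$, with $b_*=b(\om_*)<8\pi$ and $a_*=a(\om_*)<0$. We write
$$A=-a_*=\frac{8\pi-b_*}{8\pi I}.$$

Caglioti, Pulvirenti and Rousset \cite[Theorems 5 and 8]{CPR} proved that a datum $\om_0\in L^p\cap\cM$, $p>2$, with $S(\om_0)-S(\om_*)$ small generates a global classical solution, which tends to $\om_*$ in $L^1$. The threshold given by their proof depends on $\|\om_0\|_{L^p}$ but not on $\nu$. With frozen coefficients and $b>8\pi$ the equation blows up, and they ask whether the feedback \eqref{ab} prevents this. We improve both parts of their result.

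First, we replace the entropy gap by the asymmetry
$$\cA(\om)=I(\om)-I(\om^\sharp)\ge0,$$
where $\om^\sharp$ is the symmetric decreasing rearrangement. Theorem \ref{global} gives a unique global classical solution, with bounds independent of $\nu$, for $L^2$ data of small asymmetry. In particular the feedback prevents blow-up for every symmetric decreasing datum in $L^2\cap\cM$, however large $b(\om_0)$ and $S(\om_0)$ may be.

We compare $\om$ with a radial solution by symmetrization, as is done for the Keller-Segel system in \cite{DNR}. The idea of measuring the defect of such a comparison by the moment of inertia comes from Gallagher, Gallay and Lions \cite{GGL}. The additional ingredient is a radial form of Bol's isoperimetric inequality (see \cite{Ba}). This inequality is propagated as long as $b$ stays below a given level, and in turn it keeps $b$ strictly below that level.

Second, we find the exact rates of convergence (Theorems \ref{rates} and \ref{spec}). If only the second moment is assumed finite, as in \cite{CPR}, the optimal rate for small $\nu$ is $2A\nu$. If all moments are finite, it is still proportional to $\nu$, but the non-radial part of $\om$ decays at the optimal rate
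$$\Sigma(\nu)\sim\sqrt\nu\,\min\Big\{\frac{A}{\sqrt{4\pi}},\ 2\sqrt{|\om_*''(0)|}\Big\}.$$
The first term comes from the far field and is the smaller one when $b_*\ge0$. The second comes from the centre of the vortex and is the smaller one when $b_*<-8\pi$.

Sharp rates for the subcritical Keller-Segel system are proved in \cite{CD,EM}, and the role of polynomial weights is known from \cite{GW}. For the Gaussian vortex, which corresponds to $b_*=0$, Li, Wei and Zhang \cite{LWZ} proved $\Sigma(\nu)\ge c\sqrt\nu$, and Gallay \cite{Ga} drew consequences for the Navier-Stokes equation. Like \cite{GGN,LWZ} we use a complex deformation, here along a curved contour as in \cite{Hu}, since our profiles are not explicit. The viscous layer at the centre of a vortex was analysed formally in \cite{BBG}.

We do not decide whether strongly asymmetric data can produce a singularity. Moreover, unlike Theorem \ref{global}, Theorem \ref{rates} concerns the limit $t\to\infty$ at fixed $\nu$.

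Sect.~2 contains the tools for the existence theorem, which is proved in Sect.~3. Sect.~4 treats the asymptotic behaviour. The spectrum of the linearized operator is studied in the Appendix.

\section{Preliminaries}
We use the following facts from \cite{CPR}.
\begin{itemize}
\item[(F1)] (Sect.~3.) If $\om_0\in L^2\cap\cM$ and $D(\om_0)>0$, there is a unique local solution in $\cM$, continuous in $L^2$ and classical for $t>0$. It continues as long as $\|\om\|_{L^2}$ and $1/D$ stay bounded.
\item[(F2)] (Theorem 1.) If $\om_n\in\cM$ and $S(\om_n)\to S(\om_*)$, then $\om_n\to\om_*$ in $L^1$.
\item[(F3)] (Lemma 7.) $\int\om|\log\om|\le S(\om)+C(1+I(\om))$ for every probability density.
\item[(F4)] (Theorem 8 and its proof.) A global solution with $\|\om\|_{L^2}+|a|+|b|$ bounded is bounded in $L^\infty$ for $t\ge1$ and tends to $\om_*$ in $L^1$.
\end{itemize}

\subsection{A comparison property}
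In Sects.~2 and 3 we use the variables $\tau=\nu t$ and $s=|x|^2$. Given a solution $\om$, with coefficients $a(\tau)$ and $b(\tau)$, let $\bom$ be the radial solution of
\begin{equation}\label{bar}
\pa_\tau\bom=\dv\big(\nabla\bom-b(\tau)\bom\nabla\psi_{\bom}-a(\tau)\bom x\big),\qquad\bom(0)=\om_0^\sharp .
\end{equation}
This is a Keller-Segel equation with given coefficients. Its solution exists as long as it is bounded in $L^2$, is smooth in $x$ for $\tau>0$, and is $O(\tau^{-1/2})$ in $L^\infty$ as $\tau\to0$. Set
$$M^\sharp(s)=\sup_{|O|=\pi s}\int_O\om=\int_{|x|^2<s}\om^\sharp,\qquad M(s)=\int_{|x|^2<s}\bom .$$
Then $M_s=\pi\bom$ and
\begin{equation}\label{M}
M_\tau=4sM_{ss}+\frac b\pi MM_s-2asM_s .
\end{equation}

\begin{lem}\label{comp}
As long as both solutions exist, $\bom$ is symmetric decreasing, $M^\sharp\le M$, and
\begin{equation}\label{defect}
\cA(\om(\tau))\le I-I(\bom(\tau))=\cA(\om_0)\exp\Big(2\int_0^\tau a\Big).
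\end{equation}
In particular $\|\om\|_{L^p}\le\|\bom\|_{L^p}$ for $1\le p\le\infty$.
\end{lem}

\pf{Lemma \ref{comp}}
Let $\Gamma(\tau)=\int_0^\tau(1+|b|\,\|\bom\|_{L^\infty})$. The function $e^{-\Gamma}(M^\sharp-M)$ vanishes for $\tau=0$, for $s=0$ and as $s\to\infty$. Suppose that on a compact time interval it has a positive maximum, at $(s,\tau)$. Let $d=M^\sharp-M$ at this point, let $O$ be a set attaining $M^\sharp(s)$, and let $B$ be the centred disc of the same area. The set $O$ is bounded because $\om$ is positive and vanishes at infinity. By maximality,
\begin{equation}\label{touch}
\int_O\pa_\tau\om-M_\tau\ge\Gamma'd .
\end{equation}
At time $\tau$ we have $M^\sharp\le M+d$ everywhere. Since $e^{\eps\Delta}1_B$ is symmetric decreasing and at most $1$, the Riesz rearrangement inequality gives
$$\int_Oe^{\eps\Delta}\om\le\int_Be^{\eps\Delta}\om^\sharp\le\int_Be^{\eps\Delta}\bom+d,$$
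with equality at $\eps=0$. Hence $\int_O\Delta\om\le4sM_{ss}$.

Next let $\Phi_\eps$ be the flow of $v=u/\nu+b\nabla\psi+ax$, frozen at time $\tau$. We have $\int_{\Phi_\eps O}\om\le M(|\Phi_\eps O|/\pi)+d$, again with equality at $\eps=0$. Therefore
$$\int_O\dv(v\om)=\frac{M_s}\pi\int_O\dv v=M_s\Big(2as-\frac b\pi M^\sharp\Big).$$
By \eqref{M}, the left side of \eqref{touch} is thus at most $b\,\bom\,d$, a contradiction. So $M^\sharp\le M$, and the $L^p$ inequalities follow by the Hardy-Littlewood-P\'olya theorem. The same argument with $\bom$ in place of $\om$ shows that $\bom=\bom^\sharp$.

Finally $\frac d{d\tau}I(\bom)=2+bV+2aI(\bom)=2a(I(\bom)-I)$ by \eqref{ab}, and $M^\sharp\le M$ implies $I(\om^\sharp)\ge I(\bom)$.\qed

\subsection{A maximum principle}
To a symmetric decreasing density with mass function $M$ we associate
$$y=\frac sM,\qquad P=y_s=\frac{M-sM_s}{M^2},\qquad 0\le P\le\frac1M .$$
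The bound $P\le\beta$ reads $sM_s\ge M(1-\beta M)$, which is Bol's inequality for centred discs.

\begin{lem}\label{bol}
Let $\beta>1$ and $\tau_0>0$. If the solution of \eqref{bar} satisfies $P\le\beta$ at time $\tau_0$, and $b\le8\pi\beta$ on $[\tau_0,\tau_1]$, then $P\le\beta$ on $[\tau_0,\tau_1]$.
\end{lem}

\pf{Lemma \ref{bol}}
The function $y$ is smooth up to $s=0$, and \eqref{M} becomes
$$y_\tau=4sP_s+\Big(8P-\frac b\pi\Big)(1-MP)+2a(y-sP).$$
Differentiating in $s$,
$$P_\tau=4sP_{ss}+\Big(12-16MP+\frac b\pi M-2as\Big)P_s-M_sP\Big(8P-\frac b\pi\Big).$$
For large $s$ we have $P\le1/M<\beta$. At a first point where $P$ reaches $\beta+\eps(1+\tau)$, the left side is at least $\eps$ and the right side is nonpositive. This includes the case $s=0$, where $P_s\le0$ and the coefficient of $P_s$ is $12$.\qed

\subsection{Bounds for the coefficients $a(\om)$, $b(\om)$}
Jensen's inequality on a set of area $\pi s$, together with (F3), gives
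\begin{equation}\label{ent}
M^\sharp(s)\log(1/s)\le C_1\qquad\text{for all }s>0,
\end{equation}
where $C_1$ depends only on $I$ and on an upper bound for $S(\om)$. Fix $C_1$. We call a pair $(\om,\bom)$ \emph{$\eps$-close} if $\om\in\cM$ satisfies \eqref{ent}, $\bom$ is a symmetric decreasing probability density, $M^\sharp\le M$, and $I-I(\bom)\le\eps$. Put $D_0=(\Theta-1)/32\pi^2$.

\begin{lem}\label{static}
i) For every $N$ there is $\eps>0$ such that $D(\om)>D_0$ for all $\eps$-close pairs with $\|\bom\|_{L^2}\le N$.

ii) There is $\beta_0>1$ with the following property. For every $\beta\ge\beta_0$ there are $N$ and $\eps>0$ such that all $\eps$-close pairs with $P\le\beta$ satisfy
$$\|\bom\|_{L^\infty}\le N,\qquad D(\om)>D_0,\qquad b(\om)<8\pi\beta .$$
\end{lem}

\pf{Lemma \ref{static}}
An $\eps$-close pair satisfies
\begin{equation}\label{area}
\int_0^\infty\Big(M(s)-\int_{|x|^2<s}\om\Big)ds=2(I-I(\bom))\le2\eps,
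\end{equation}
and the integrand is nonnegative. Take $\eps_n$-close pairs, bounded in $L^2$, with $\eps_n\to0$, and let $(\om,\bom)$ be a weak limit. By \eqref{area}, $\om$ and $\bom$ give the same mass to each centred disc. Moreover $\int_O\om\le M(|O|/\pi)$ for every set $O$. So each centred disc maximizes $\int_O\om$ among sets of its area. Hence $\om$ is symmetric decreasing and $\om=\bom$. It satisfies \eqref{ent}.

The functionals $E$ and $Q$ are weakly continuous under bounds on the $L^2$ norm and the second moment. For $E$ this holds because the kernel is locally square integrable and grows logarithmically. For $Q$, note that $\nabla\psi_n$ converges in $L^4_{loc}$ and is bounded in $L^6$, while the tails of $\om_n$ are uniformly small in $L^{3/2}$. Thus $E(\om)=E$ and $Q(\om_n)\to Q(\om)$.

In terms of the probability measure $d\mu=d(M^2)$, Newton's theorem gives
\begin{equation}\label{EQ}
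8\pi E-\frac12=\int\log\frac1y\,d\mu,\qquad 8\pi^2Q(\om)=\int\frac{d\mu}y=\int_0^\infty\frac{M^2P}{y^2}\,ds .
\end{equation}
By Jensen's inequality $8\pi^2Q(\om)\ge\Theta/4I$, so $\lim D(\om_n)\ge2D_0$. This proves i).

For ii), let $\Theta'=(1+\Theta)/2$ and fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eta}
(1-\eta^2)\exp\frac{8\pi E-\frac12-2C_1\eta}{1-\eta^2}\ge\frac{\Theta'}{4I}.
\end{equation}
Set $\beta_0=\Theta'/(\eta(\Theta'-1))$ and let $\beta\ge\beta_0$. Choose $s_1<1/2$ with $C_1/\log(1/2s_1)\le1/4\beta$. If $\eps\le s_1/8\beta$, then \eqref{area} restricted to $[s_1,2s_1]$ gives
$$M(s_1)\le M^\sharp(2s_1)+2\eps/s_1\le1/2\beta .$$
Since $y_s\le\beta$, we get $y(0)\ge y(s_1)-\beta s_1\ge\beta s_1$. Thus $\bom\le1/(\pi y(0))\le N:=1/(\pi\beta s_1)$, and i) gives $D>D_0$ for small $\eps$.

By \eqref{ab}, the remaining inequality $b<8\pi\beta$ is equivalent to
\begin{equation}\label{goal}
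8\pi^2\beta Q-\pi Z>\frac{\beta-1}{4I}.
\end{equation}
Suppose it fails along a sequence with $\eps_n\to0$, and let $\om$ be the limit as above. It still satisfies $P\le\beta$. The $\bom_n$ are monotone, bounded and tight, so they converge strongly in $L^2$. Hence $\limsup Z(\om_n)\le\lim Z(\bom_n)=Z(\om)$, and \eqref{goal} fails for $\om$.

On the other hand, an integration by parts gives
$$\pi Z(\om)=\int_0^\infty M_s^2\,ds=\int_0^\infty\Big(\frac Ms-M_s\Big)^2ds=\int_0^\infty\frac{M^2P^2}{y^2}\,ds .$$
Using \eqref{EQ} and $0\le P\le\min(\beta,1/M)$, and integrating by parts once more,
$$8\pi^2\beta Q-\pi Z=\int_0^\infty(\beta-P)\frac{M^2P}{y^2}\,ds\ge\Big(\beta-\frac1\eta\Big)\int_{M>\eta}\frac{d\mu}y .$$
Since $1/y\le1/s$, \eqref{ent} gives $\int_{M\le\eta}\log(1/y)\,d\mu\le2C_1\eta$. By Jensen's inequality and \eqref{eta}, the last integral is then at least $\Theta'/4I$. So $8\pi^2\beta Q-\pi Z\ge\beta/4I$, a contradiction.\qed

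\begin{lem}\label{sign}
For every $N$ there is $c>0$ such that, if $\om\in\cM$ and $\|\om\|_{L^\infty}+|a|+|b|\le N$, then $a(\om)\le-c$ or $J(\om)\ge c$.
\end{lem}

\pf{Lemma \ref{sign}}
Otherwise there is a sequence with $J(\om_n)\to0$, $a_n\to a\ge0$ and $b_n\to b=8\pi(1+aI)$. Then $\nabla\om_n-\om_n(b_n\nabla\psi_n+a_nx)\to0$ in $L^1$. A weak limit $\om$ is a probability density with $I(\om)\le I$, and $\nabla\psi_n\to\nabla\psi$ locally uniformly. Hence $\om$ is proportional to $e^{b\psi+a|x|^2/2}$. Since $\psi\ge-\frac1{2\pi}\log(1+|x|)-C$, we get $\om\ge c(1+|x|)^{-4(1+aI)}e^{a|x|^2/2}$. This function has infinite second moment.\qed

\section{Global existence and uniqueness}

\begin{theo}\label{global}
For every $N_0$ there are $\delta,c,C>0$, depending only on $N_0$, $E$ and $I$, with the following property. Let $\nu>0$ and let $\om_0\in\cM$ satisfy
$$\|\om_0\|_{L^2}\le N_0,\qquad\cA(\om_0)\le\delta .$$
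Then \eqref{eq} has a unique global classical solution with datum $\om_0$. For all $t\ge0$,
$$\|\om(t)\|_{L^2}+|a(t)|+|b(t)|+\frac1{D(t)}\le C,\qquad\cA(\om(t))\le C\cA(\om_0)e^{-c\nu t},$$
and $\om(t)\to\om_*$ in $L^1$.
\end{theo}

Rearrangement is a contraction in $L^1$. So, by Fatou's lemma, $\cA(\om_0)$ is small whenever $\om_0$ is close enough in $L^1$ to a given symmetric decreasing element of $\cM$. By (F2), the data of \cite{CPR} are the special case where this element is $\om_*$.

\medskip
\pf{Theorem \ref{global}}
Since $S(\om(\tau))\le S(\om_0)\le N_0^2$, \eqref{ent} holds at all times with a fixed $C_1$. By Lemma \ref{static} i), $D(\om_0)>D_0$ for small $\delta$, so (F1) applies.

\emph{Short times.} As long as $\|\bom\|_{L^2}\le2N_0$ and $D\ge D_0$, Lemma \ref{comp} and \eqref{ab} give $|a|+|b|\le C_0$. From $\int\bom^3\le C\|\bom\|_{L^2}^2\|\nabla\bom\|_{L^2}$ we get
$$\frac d{d\tau}\|\bom\|_{L^2}^2=-2\|\nabla\bom\|_{L^2}^2+b\int\bom^3-2a\|\bom\|_{L^2}^2\le C .$$
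So there is $\tau_0>0$, depending only on $N_0,E,I$, before which $\|\bom\|_{L^2}$ cannot reach $2N_0$. By \eqref{defect} and Lemma \ref{static} i), $D$ cannot reach $D_0$ either, if $\delta$ is small. Both bounds therefore hold on $[0,\tau_0]$.

Equation \eqref{bar} does not contain $\nu$, so parabolic smoothing bounds $\bom(\tau_0)$ in $C^2$ of the unit disc independently of $\nu$. Thus $M-sM_s\le C\min(1,s^2)$ at time $\tau_0$. Chebyshev's inequality and concavity give $M\ge\frac12\min(1,s/4I)$. Hence $P(\tau_0)\le P_0$, with $P_0$ depending only on $N_0,E,I$.

\emph{All later times.} Fix $\beta>\max(\beta_0,P_0,C_0/8\pi)$ and take $N,\eps$ from Lemma \ref{static} ii). Let $[\tau_0,\tau_1)$ be the maximal interval on which both solutions exist and
$$b<8\pi\beta,\qquad I-I(\bom)<\eps .$$
It is not empty if $\delta$ is small. On it, Lemma \ref{bol} gives $P\le\beta$. By Lemma \ref{static} ii), $\om$ and $\bom$ are bounded by $N$ and $D>D_0$, so $|a|+|b|\le C$.

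By \eqref{H} and (F3), $\int J\,d\tau\le C$. Lemma \ref{sign} then shows that $a\le-c$ outside a set of times of measure at most $C$. So \eqref{defect} gives
$$I-I(\bom(\tau))\le C\cA(\om_0)e^{-c\tau},$$
which is at most $\eps/2$ for small $\delta$.

If $\tau_1$ were finite, both solutions would continue past $\tau_1$. At that time we would have $P\le\beta$ and $I-I(\bom)\le\eps/2$, hence $b<8\pi\beta$ by Lemma \ref{static} ii). This contradicts maximality. So $\tau_1=\infty$, and convergence follows from (F4).\qed

\section{Asymptotic behaviour}
We return to the time $t$ and use polar coordinates $(r,\vartheta)$. The angular average of $f$ is denoted by $[f]$. Put
$$\Omega=-\psi_*'/r,\qquad h=A+b_*\Omega,\qquad G=h\om_*=-\om_*'/r .$$
The maps $a$ and $b$ are smooth near $\om_*$ in $L^1\cap L^2$. Let $a'$ and $b'$ be their differentials at $\om_*$, which vanish on functions with $[w]=0$. The linearization of \eqref{eq} is
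$$Lw=\nu\dv\Big(\om_*\nabla\Big(\phi_w-b'(w)\psi_*-a'(w)\frac{r^2}2\Big)\Big)-\pa_\vartheta(\Omega w-G\psi_w),\qquad\phi_w=\frac w{\om_*}-b_*\psi_w .$$
In $X=L^2(\om_*^{-1}dx)$ it is a bounded perturbation of
$$L_0w=\nu\dv(\om_*\nabla(w/\om_*))-\Omega\pa_\vartheta w .$$
Conjugation by $\sqrt{\om_*}$ turns $L_0$ into $\nu(\Delta-A^2r^2/4+O(1))-\Omega\pa_\vartheta$, and $r\Omega$ is bounded. So $L$ has compact resolvent and generates an analytic semigroup.

Linearizing the balance laws of \eqref{eq}, we find for $\int w=0$
\begin{equation}\label{laws}
\int Lw=\int\psi_*Lw=0,\qquad\int xLw=-A\nu\int xw,\qquad\int r^2Lw=-2A\nu\int r^2w .
\end{equation}
The following subspaces of $X$ are therefore invariant:
$$X_0=\Big\{w=[w]:\int w=\int r^2w=\int\psi_*w=0\Big\},\qquad X_\perp=\Big\{[w]=0:\int xw=0\Big\}.$$
Let $\lambda_0\nu$ and $\Sigma(\nu)$ be the infima of the real parts of the eigenvalues of $-L$ on $X_0$ and on $X_\perp$. The number $\lambda_0$ does not depend on $\nu$. In this section we write $\|f\|=\|f\|_{L^1}+\|f\|_{L^\infty}$.

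\begin{theo}\label{rates}
Let $\nu>0$ and $m\ge2$. Let $\om$ be any global solution in $\cM$ with $\|\om\|_{L^2}+|a|+|b|$ bounded and $\int|x|^m\om_0<\infty$. Then
\begin{align*}
\limsup_{t\to\infty}\frac1t\log\|\om(t)-\om_*\|&\le-\min\{mA\nu,\ \lambda_0\nu,\ \Sigma(\nu)\},\\
\limsup_{t\to\infty}\frac1t\log\|\om(t)-[\om(t)]\|&\le-\min\{mA\nu,\ \Sigma(\nu)\}.
\end{align*}
Neither right side can be lowered, even for data arbitrarily close to $\om_*$.
\end{theo}

\begin{theo}\label{spec}
We have $2A<\lambda_0<\infty$, and $\Sigma(\nu)>0$ for all $\nu$. Moreover, with $G_0=G(0)=|\om_*''(0)|$,
$$\lim_{\nu\to0}\frac{\Sigma(\nu)}{\sqrt\nu}=\min\Big\{\frac A{\sqrt{4\pi}},\ 2\sqrt{G_0}\Big\}.$$
The minimum is the first term if $b_*\ge0$ and the second if $b_*<-8\pi$.
\end{theo}

Theorem \ref{spec} is proved in the Appendix.

\subsection*{Proof of Theorem \ref{rates}}
Constants may now depend on $\nu$. Let $\|f\|_m=\|\langle x\rangle^mf\|_{L^1}+\|f\|_{L^\infty}$, where $\langle x\rangle^2=1+|x|^2$. We need two standard estimates for
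\begin{equation}\label{FP}
\pa_tf=\nu\Delta f-\dv((\nu a(t)x+v)f)+g,
\end{equation}
with $a$, $v$ and $\dv v$ bounded. Duhamel's formula with the explicit Gaussian kernel of the case $v=0$, followed by Gronwall's lemma, gives
\begin{equation}\label{smooth}
\|\nabla f(t)\|_m\le C\|f(t-1)\|_m+C\sup_{[t-1,t]}\|g\|_m .
\end{equation}
If $\gamma'<mA\nu$ and $a$ is close enough to $-A$, Kato's inequality gives, for some $R$,
\begin{equation}\label{kato}
\frac d{dt}\int\langle x\rangle^m|f|\le-\gamma'\int\langle x\rangle^m|f|+C\int_{|x|<R}|f|+\|g\|_m .
\end{equation}

Write $\mathcal Kf=\nabla^\perp\psi_f+\nu b(t)\nabla\psi_f$. The solution $\om$ satisfies \eqref{FP} with $v=\mathcal K\om$ and $g=0$. By (F4), $(a,b)\to(a_*,b_*)$. So for large $t$
\begin{equation}\label{unif}
\|\om(t)\|_m+\|\nabla\om(t)\|_m\le C,
\end{equation}
and $\|\om(t)-\om_*\|\to0$ by interpolation.

We treat the two assertions together. In the first case $w=\om-\om_*$ and $Y=X_0\oplus X_\perp$. Then $w$ solves \eqref{FP} with
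$$v=\mathcal K\om_*,\qquad g=-\dv(\om\mathcal Kw)-\nu\dv\big(\om_*((b-b_*)\nabla\psi_*+(a-a_*)x)\big).$$
In the second case $w=\om-[\om]$ and $Y=X_\perp$. Then $w$ solves \eqref{FP} with
$$v=\mathcal K[\om],\qquad g=[\dv(\om\mathcal Kw)]-\dv(\om\mathcal Kw).$$
In both cases \eqref{unif} implies $\|g\|_m\le C\|w\|$. Let $\gamma_*$ be the infimum of the real parts of the eigenvalues of $-L$ on $Y$.

\begin{lem}\label{ancient}
Let $0<\gamma<mA\nu$. Let $\om_n$ be solutions satisfying \eqref{unif} uniformly for $t\ge0$, with $\sup_t\|\om_n(t)-\om_*\|\to0$. Let $t_n\to\infty$ and $N_n=\|w_n(t_n)\|>0$. Assume that $\|w_n(0)\|_m\le CN_ne^{\gamma t_n}$ and that
$$\|w_n(t)\|\le N_ne^{\gamma(t_n-t)}\quad\text{for }0\le t\le t_n\quad(\text{respectively, for all }t\ge0).$$
Then $\pa_tW=LW$ has a nonzero solution in $Y$ with $\|W(t)\|_X\le Ce^{-\gamma t}$ for $t\le0$ (respectively, for all real $t$).
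\end{lem}

\pf{Lemma \ref{ancient}}
Fix $\gamma'\in(\gamma,mA\nu)$ and put $W_n(t)=w_n(t_n+t)/N_n$. By \eqref{kato} and \eqref{smooth},
$$\|W_n(t)\|_m+\|\nabla W_n(t)\|_m\le Ce^{-\gamma t}\qquad(t\ge1-t_n).$$
The equation bounds $\pa_tW_n$ in distributions. By Ascoli's theorem, a subsequence converges for $\|\cdot\|$, locally uniformly in time. The limit solves $\pa_tW=LW$ in distributions, and $\|W(0)\|=1$.

To see that $W(t)\in X$ we split the operator, as in \cite{EM}. For large $R$ and $\kappa$, the semigroup of $L_1=L_0-\kappa1_{|x|<R}$ has norm at most $e^{-\gamma't}$ both in $L^1(\langle x\rangle^mdx)$ and in $X$. This follows from \eqref{kato} and from the growth of the potential $A^2r^2/4$. Moreover $|(L-L_1)f|\le C\|f\|\langle x\rangle^2\om_*$ pointwise. The first semigroup bound gives
$$W(t)=\int_{-\infty}^te^{(t-t')L_1}(L-L_1)W(t')\,dt',$$
and the second gives $\|W(t)\|_X\le Ce^{-\gamma t}$.

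The conditions $\int W=0$ and $\int xW=0$ pass to the limit, and so does $[W]=0$ in the second case. In the first case, conservation of energy reads $\int\psi_*W_n=-\frac12N_n\int W_n\psi_{W_n}$, so $\int\psi_*W=0$. If $m>2$, then $\int r^2W=0$ by tightness. If $m=2$, \eqref{laws} shows that $\int r^2W$ is a multiple of $e^{-2A\nu t}$, and this multiple vanishes because $\gamma<2A\nu$. Thus $W(t)\in Y$.\qed

\medskip
\emph{The upper bounds.} Let $0<\gamma<\min(mA\nu,\gamma_*)$ and suppose that $e^{\gamma t}\|w(t)\|$ is unbounded. Take $\om_n=\om(n+\cdot)$. Choose $t_n\ge n$ at which $e^{\gamma t}\|w_n(t)\|$ is at least $\|w_n(0)\|_m$ and at least all its earlier values. Lemma \ref{ancient} applies. But for $\gamma<\gamma''<\gamma_*$,
$$\|W(t)\|_X\le Ce^{-\gamma''T}\|W(t-T)\|_X\to0\qquad\text{as }T\to\infty,$$
so $W=0$, a contradiction.

\emph{Data for the lower bounds.} The functions $1,x_1,x_2,r^2,\psi_*$ are linearly independent. Let $\varphi_1,\dots,\varphi_5\in C_c^\infty$ be a dual family. Let $f$ be nonnegative or compactly supported, with $\|f\|_m<\infty$. For small $\eta>0$ the implicit function theorem gives data
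$$\om_0=\om_*+\eta f+\sum c_j\varphi_j\in\cM,$$
with $c_j=O(\eta)$, and with $c_j=O(\eta^2)$ if $f\in Y$. Theorem \ref{global} gives global solutions $\om_\eta$. By \eqref{H} and (F2), $\sup_t\|\om_\eta(t)-\om_*\|_{L^1}\to0$ as $\eta\to0$.

\emph{The rate $mA\nu$ cannot be exceeded.} Take $f=\langle x\rangle^{-2-m'}1_{x_1>0}$ with $m'>m$. Then $\om_\eta(t)$ is the law of the diffusion $\xi_t$ with drift $\nu ax+\mathcal K\om_\eta$ and diffusivity $\nu$. We have
$$\xi_t=e^{\nu\int_0^ta}\,\xi_0+\xi_t' .$$
Since $a\to-A$, $\xi'_t$ is the sum of a bounded variable and a Gaussian of bounded variance. Hence $\mathbb P(|\xi_t'|>t)\le Ce^{-ct^2}$. It follows that the mass of $\om_\eta(t)$ in $\{x_1>2t\}$ is at least $e^{-(m'A\nu+o(1))t}$, while its mass in $\{x_1<-2t\}$ is at most $Ce^{-ct^2}$. The difference is bounded by $\|w(t)\|_{L^1}$ in both cases, and $m'$ can be taken close to $m$.

\emph{The rate $\gamma_*$ cannot be exceeded.} We may assume $\gamma_*<mA\nu$. Let $\gamma\in(\gamma_*,mA\nu)$ not be the real part of an eigenvalue of $-L$. By density, some real $f\in C_c^\infty\cap Y$ has a nonzero spectral component with real part below $\gamma$. Then $e^{\gamma t}\|e^{tL}f\|_{L^1}$ is unbounded. The corresponding data are smooth, so \eqref{unif} holds uniformly in $t\ge0$ and $\eta$.

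Suppose that $e^{\gamma t}\|w_\eta(t)\|\to0$ for all small $\eta$, and let $t_\eta$ maximize this function. On each bounded time interval, \eqref{FP} gives $\|w_\eta\|=O(\eta)$ and $w_\eta/\eta\to e^{tL}f$. Hence $t_\eta\to\infty$, and Lemma \ref{ancient} gives $W\ne0$ with $\|W(t)\|_X\le Ce^{-\gamma t}$ on the whole line. Letting $t\to+\infty$ shows that its spectral component with real parts below $\gamma$ vanishes. Letting $t\to-\infty$ shows that the complementary component vanishes. This contradiction completes the proof.\qed

\appendix
\section{The mean-field vortex and the linearized operator}
We prove Theorem \ref{spec}. Here we write $\om$ and $b$ for $\om_*$ and $b_*$, and $\Omega_0=\Omega(0)$. On the angular mode $e^{ik\vartheta}$, $k\ge1$, the Laplacian is $\Delta_k=r^{-2}((r\pa_r)^2-k^2)$, and the inverse of $-\Delta_k$ is
$$K_kw(r)=\frac1{2k}\int_0^\infty\Big(\frac{r_<}{r_>}\Big)^kw(r')\,r'dr',\qquad r_<=\min(r,r'),\quad r_>=\max(r,r').$$
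Negative $k$ are obtained by complex conjugation.

\subsection*{The profile and the spectral gaps}
The mean-field equation gives
$$\om'=-rh\om,\qquad(r^2h)'=r(2A+b\om),\qquad(r^3\Omega')'=-r^3G .$$
If $b\ge0$, then $h\ge A$. If $b<0$, the first two equations form a cooperative linear system for $h$ and $2A+b\om$, so both keep the sign of $h(0)$. Since $h\to A$, again $h>0$. Thus $G>0$ and $\Omega'<0$. The third equation also gives $K_1(rG)=r\Omega$ and $\Omega=\Omega_0-G_0r^2/8+O(r^4)$.

We have $G_0=(A+b\om(0)/2)\om(0)$. For $b\ge0$, the bound $\om\le\om(0)e^{-Ar^2/2}$ gives $\om(0)\ge A/2\pi$, so $G_0\ge A^2/2\pi$. For $b<0$, maximizing over $\om(0)$ gives $G_0\le A^2/(2|b|)$. This proves the last sentence of the theorem.

Let $\mathcal F(w)=\int\bar w\phi_w$. On $X_\perp$ this form is positive definite. This is clear for $b\le0$. For $b>0$ the kernel of $K_k$ is bounded by that of $K_1$, and Schur's test with $K_1(rG)=r\Omega$ gives $\int\bar w\psi_w\le\int\Omega|w|^2/G$. Hence $\mathcal F(w)\ge A\int|w|^2/G$. On each mode the integral $\int\bar\phi_w(\Omega w-G\psi_w)$ is real, because $h-b\Omega$ is constant. So an eigenvalue $\lambda$ of $-L$ on $X_\perp$ satisfies
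$$\mathcal F(w)\re\lambda=\nu\int\om|\nabla\phi_w|^2>0 .$$
Each left half-plane contains only finitely many eigenvalues, hence $\Sigma(\nu)>0$.

On $X_0$ we use the cumulated density $q(r)=\int_0^rw\,r'dr'$, as in \cite{CD}. The positive function $q_0=r^2\om$ solves $-(q_0'/r\om)'-bq_0/r=2Aq_0/r\om$. Therefore
$$\frac{\mathcal F(w)}{2\pi}=\int\Big(\frac{|q'|^2}{r\om}-b\frac{|q|^2}r\Big)dr=2A\int\frac{|q|^2}{r\om}\,dr+\int r^3\om\,|(q/q_0)'|^2dr .$$
If $Lw=-\nu\lambda w$, integrate this equation over discs and test it with $\bar q/r\om$. The multipliers drop out because $w\in X_0$, and we get $\mathcal F(w)=2\pi\lambda\int|q|^2/r\om\,dr$. Since $\int r^2w=0$, the quotient $q/q_0$ is not constant. Hence $\lambda>2A$.

On $X_0$ the form $\mathcal F$ is positive definite and is a compact perturbation of $\|\cdot\|_X^2$, so it defines an equivalent norm. The operator $L$ is symmetric for it and has compact resolvent. So $L$ has eigenvalues on $X_0$, and $2A<\lambda_0<\infty$.

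\subsection*{Complex deformation}
By elliptic regularity, $\psi_*$ is an even analytic function of $r\in\mathbb R$. The function $\chi=\psi_*+\frac1{2\pi}\log r$ tends to $0$ at infinity and solves
$$\chi(z)=-Cz^2\int_1^\infty\sigma\log\sigma\;(\sigma z)^{-b/2\pi}e^{-A\sigma^2z^2/2+b\chi(\sigma z)}d\sigma .$$
For large $R$ the right side is a contraction on the unit ball of bounded holomorphic functions in $\{|z|>R,\ |\arg z|<\pi/6\}$, and likewise for continuous functions on $(R,\infty)$. So $\sqrt\om$ and $\Omega$ extend to this sector, where $\sqrt\om$ and $\Omega-1/(2\pi z^2)$ are $O(e^{-c|z|^2})$.

For large $R$ and small $\theta_0$, all these functions are thus holomorphic in
$$\mathcal U=\{|\arg z|<2\theta_0\}\cup\{|\arg z|<\pi/6,\ |z|\notin[1/R,R]\}.$$
Let $\rho(r)^2=r^2/(1+r^4)$. By the expansions at $0$ and $\infty$, and because $\Omega'<0$ on the real axis, we may assume that $\re(z\Omega')\le-c\rho(|z|)^2$ in $\mathcal U$. Integrating along arcs,
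\begin{equation}\label{im}
\im\Omega(re^{i\theta})\le-c\,\theta\rho(r)^2\qquad(re^{i\theta}\in\mathcal U,\ \theta\ge0).
\end{equation}

Set $w=\sqrt\om f(r)e^{ik\vartheta}$. From now on, norms and scalar products are those of $L^2(r\,dr)$, and $\|\nabla f\|^2=\|f'\|^2+k^2\|f/r\|^2$. With $z=r$, the operator $-L$ becomes $H-\Pi$, where
\begin{gather*}
H=\nu\Big(-\Delta_k+\frac{A^2z^2}4+B\Big)+ik(\Omega-T)+\Pi,\qquad Tf=h\sqrt\om\,K_k(\sqrt\om f),\\
Bf=\Big(\frac{(h^2-A^2)z^2}4-A-\frac{3b\om}2\Big)f-bh\sqrt\om\,z\pa_zK_k(\sqrt\om f).
\end{gather*}
Here $\Pi=0$ for $k\ge2$, while for $k=1$
$$\Pi f=\pi\ell(f)\,zh\sqrt\om,\qquad\ell(f)=\int z^2\sqrt\om f\,dz .$$
This is the projection on the translation mode $\om'$, which is an eigenfunction of $-L$ with eigenvalue $A\nu$. By \eqref{laws} it commutes with $L$. So the spectrum of $H$ is that of $-L$ on the $k$-th mode of $X_\perp$, together with the point $1+A\nu$ when $k=1$.

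Choose a smooth function $\theta(r)\in[\theta_0,\pi/8]$ with $|r\theta'|\le1/100$, equal to $\theta_0$ on $[1/2R,2R]$ and to $\pi/8$ near $0$ and near $\infty$. For complex $\alpha$ with $|\alpha|<1.1$, the curve $z=re^{\alpha\theta(r)}$ lies in $\mathcal U$. Define $H^\alpha$ by the same formulas, with derivatives and integrals taken along this curve.

The coefficients of $-\pa_r^2$, $k^2/r^2$ and $r^2$ have arguments of modulus less than $\pi/3$, and $B$, $T$, $\Pi$ are bounded. So, for large $\kappa$, the forms of $H^\alpha+\kappa$ are holomorphic in $\alpha$ and coercive on the form domain of the harmonic oscillator. Hence $(H^\alpha+\kappa)^{-1}$ is a holomorphic family of Hilbert-Schmidt operators. For real $\alpha$, $H^\alpha$ is similar to $H^0$ by a change of variable. The regularized determinant $\det_2(1-(\lambda+\kappa)(H^\alpha+\kappa)^{-1})$ is therefore independent of $\alpha$, and so is the spectrum. \emph{From now on $\alpha=i$.} We denote the undeformed operator $K_k$ by $K_k^0$.

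In the variable $\log r$, Young's inequality gives $\|K_k^0w/r\|\le k^{-2}\|rw\|$. Since now $|z|=r$, the operator $B$ is bounded uniformly in $k$, and
\begin{equation}\label{T}
|\langle Tf,g\rangle|\le Ck^{-2}\|\rho f\|\,\|\rho g\| .
\end{equation}
Let $\chi_0$ be a cutoff equal to $1$ near $0$ and supported in the initial interval where $\theta=\pi/8$. Then
\begin{equation}\label{split}
-ikT+\Pi=e^{-i\pi/4}kG_0\,\chi_0K_k^0\chi_0+\rho\,\mathcal C\rho
\end{equation}
with $\mathcal C$ compact. Indeed $\Pi$ contributes a bounded operator of rank one. In the variables $\sigma=\log r$ and $\sigma'=\log r'$, the rest of $\mathcal C$ has a kernel bounded by $Ce^{-|\sigma-\sigma'|}(e^{-|\sigma|}+e^{-|\sigma'|})$, so it is Hilbert-Schmidt.

Put $\cE(f)=\nu(\|\nabla f\|^2+\|rf\|^2)+k\|\rho f\|^2$. From \eqref{im}, \eqref{split} and $K_k^0\ge0$ we get
\begin{equation}\label{coer}
\re\langle Hf,f\rangle\ge c\,\cE(f)-C\nu\|f\|^2-|\langle\mathcal C\rho f,\rho f\rangle|,
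\end{equation}
with $c$ and $C$ independent of $k$ and $\nu$. For large $k$ we use \eqref{T} instead of \eqref{split}, and the last term can be omitted.

For $\nu\le1$ we also have $\cE(f)\ge c\sqrt{k\nu}\|f\|^2$. To see this, cut off at $r\sim1$, and use the uncertainty principle inside and $\nu r^2+k/r^2\ge2\sqrt{k\nu}$ outside. Consequently, eigenvalues with $\re\lambda\le C\sqrt\nu$ occur only for boundedly many $k$. They are themselves bounded, since \eqref{coer} bounds $\cE$ on the normalized eigenfunctions.

\subsection*{The inviscid problem}
The next lemma uses the classical critical layer argument; see \cite{BDL}.

\begin{lem}\label{ray}
Let $\im c\ge0$ and $\|\rho F\|<\infty$. If $ik(\Omega-c-T)F+\Pi F=0$, then $F=0$.
\end{lem}

\pf{Lemma \ref{ray}}
For $k=1$, the symmetry of $K_1$ and the identity $K_1(zG)=z\Omega$ give $\ell((\Omega-T)F)=0$. Hence $(1-ic)\ell(F)=0$, so $\ell(F)=0$. In all cases, then, $\Pi F=0$. The function $\psi=K_k(\sqrt\om F)$ is bounded on the contour and solves
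$$(z\pa_z)^2\psi=\Big(k^2-\frac{z^2G}{\Omega-c}\Big)\psi .$$
By \eqref{im}, $\psi$ extends holomorphically down to the positive real axis, except at the point $r_1$ where $\Omega(r_1)=c$, if there is one.

The coefficient of $\psi$ tends at a power rate to $k^2$ at infinity. At the origin it tends in the same way to $k^2$, or to $k^2+8$ if $c=\Omega_0$. In each end sector, Volterra iteration along rays gives a solution decaying like a power, and every independent solution is unbounded on the contour. So $\psi$ and $r\psi'$ tend to $0$ like a power at both ends of the real axis.

If $\im c>0$, the imaginary part of $\|\nabla\psi\|^2=\int G|\psi|^2(\Omega-c)^{-1}r\,dr$ gives $\psi=0$.

Now let $c$ be real. If $r_1$ exists, then $\im(r\psi'\bar\psi)$ is constant, hence zero, on each side of $r_1$. By the Frobenius expansion it jumps at $r_1$ by $\pm\pi rG|\psi|^2/\Omega'$. So $\psi(r_1)=0$, and $\psi$ is holomorphic at $r_1$. In every case $\xi=\psi/(r(\Omega-c))$ is smooth on $(0,\infty)$ and satisfies
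$$(r^3(\Omega-c)^2\xi')'=(k^2-1)r(\Omega-c)^2\xi .$$
Multiply by $\bar\xi$ and integrate. The boundary terms are $O(|\psi|\,|r\psi'|+|\psi|^2)$ and vanish. So $\xi$ is constant, and it is zero if $k\ge2$. If $k=1$ and $\xi\ne0$, the decay of $\psi$ forces $c=0$. Then $\sqrt\om F=\xi zG$ and $\ell(F)=\xi/\pi\ne0$, which is excluded. Thus $\psi=0$, and $F=0$.\qed

\subsection*{Localization}
Fix $k$ and let $\nu\to0$ along a sequence. We pass to subsequences freely. Let $\chi_\nu(r)=\chi_1(\nu^{1/8}r)$, where the cutoff $\chi_1$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

\begin{lem}\label{loc}
Let $f=f_\nu$ and $\lambda=\lambda_\nu$ be bounded, with $\re\lambda\le C\sqrt\nu$ and $\|(H-\lambda)f\|\le C\sqrt\nu$. Then $\cE(f)=O(\sqrt\nu)$, and
$$\|\chi_0f\|^2+\|\chi_\nu f\|^2=\|f\|^2+o(1),\qquad|\lambda-ik\Omega_0|\,\|\chi_0f\|^2+|\lambda|\,\|\chi_\nu f\|^2=O(\sqrt\nu).$$
\end{lem}

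\pf{Lemma \ref{loc}}
Let $d^2=\|\rho f\|^2+\sqrt\nu$. We may assume that $\rho f/d\rightharpoonup\rho F$ and $\lambda\to ikc$, with $\im c\ge0$. Since $(H-\lambda)f/d\to0$, Lemma \ref{ray} applies and $F=0$. By compactness, the last term of \eqref{coer} is $o(d^2)$. Hence $\cE(f)\le C\sqrt\nu+o(d^2)$, which is the first claim.

The second claim follows because $\rho^2\ge c\nu^{1/4}$ on the support of $1-\chi_0^2-\chi_\nu^2$. For the third, test $(H-\lambda)f$ with $\chi_0^2f$ and with $\chi_\nu^2f$. On the respective supports $|\Omega-\Omega_0|\le C\rho^2$ and $|\Omega|\le C\rho^2$, so all other terms are $O(\cE(f)+\sqrt\nu)$.\qed

\medskip
We now identify two limit problems, under the hypotheses of Lemma \ref{loc}.

\emph{The centre.} Let $\hat H=(H-ik\Omega_0)/\sqrt\nu$. For $\varphi\in C_c^\infty(0,\infty)$ let $\varphi_\nu(r)=\nu^{-1/4}\varphi(\nu^{-1/4}r)$. Suppose that
\begin{equation}\label{res}
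(\hat H-\zeta_\nu)f=\varphi_\nu+o(1)\ \text{ in }L^2,\qquad\zeta_\nu\to\zeta .
\end{equation}
By Lemma \ref{loc}, $\|\chi_\nu f\|\to0$, and $U_\nu(x)=\nu^{1/4}(\chi_0f)(\nu^{1/4}x)$ has $\|\nabla U_\nu\|+\|xU_\nu\|$ bounded. So $U_\nu\to U$ in $L^2$.

Test \eqref{res} with $\tilde\varphi_\nu$, where $\tilde\varphi\in C_c^\infty(0,\infty)$, and use \eqref{split}. The compact part disappears in the limit, because $\nu^{-1/4}\rho f$ is bounded and $\nu^{-1/4}\rho\tilde\varphi_\nu\rightharpoonup0$. We obtain
\begin{equation}\label{lim}
(H_\infty-\zeta)U=\varphi,\qquad\|U\|=\lim\|f\|,
\end{equation}
where, in the sense of forms,
$$H_\infty=e^{-i\pi/4}\Big(-\Delta_k+\frac{kG_0}8(x^2+8K_k^0)\Big).$$
The Hankel transform of order $k$ turns the bracket into the radial oscillator $x^2-\frac{kG_0}8\Delta_{\sqrt{k^2+8}}$. So the eigenvalues of $H_\infty$ are
\begin{equation}\label{inner}
e^{-i\pi/4}\sqrt{kG_0/2}\,\big(2n+1+\sqrt{k^2+8}\big),\qquad n\ge0 .
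\end{equation}

\emph{The far field.} Let $r_\nu^4=2k/(\pi\nu A^2)$, $\Lambda_\nu=e^{i\pi/4}A\sqrt{k\nu/2\pi}$ and $\hat H=(H-\Lambda_\nu)/\nu$. On the support of $\chi_\nu$ we have $z^2=e^{i\pi/4}r^2$, and the nonlocal terms are smaller than any power of $\nu$. There
$$\hat H=-e^{-i\pi/4}\Delta_k+e^{i\pi/4}\frac{A^2}4\Big(r-\frac{r_\nu^2}r\Big)^2+A\Big(\frac b{4\pi}-1\Big)+o(1).$$
If $(\hat H-\zeta_\nu)f$ is bounded, testing with $\chi_\nu^2f$ gives, for $g=\chi_\nu f$,
\begin{equation}\label{outer}
\zeta_\nu\|g\|^2=e^{-i\pi/4}\|\nabla g\|^2+e^{i\pi/4}\frac{A^2}4\Big\|\Big(r-\frac{r_\nu^2}r\Big)g\Big\|^2+O(1+\|\nabla g\|).
\end{equation}

Assume \eqref{res} for this $\hat H$, with $\varphi\in C_c^\infty(\mathbb R)$ and $\varphi_\nu=r^{-1/2}\varphi(r-r_\nu)$. Then $\|\chi_0f\|\to0$ by Lemma \ref{loc}. The real part of \eqref{outer} bounds $\|\nabla g\|+\|(r-r_\nu)g\|$. So $(\sqrt r\,g)(r_\nu+x)$ converges in $L^2(\mathbb R)$, and \eqref{lim} holds again, now with
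$$H_\infty=-e^{-i\pi/4}\pa_x^2+e^{i\pi/4}A^2x^2+A\Big(\frac b{4\pi}-1\Big).$$
This complex harmonic oscillator has compact resolvent, and its eigenvalues are $A(2n+b/4\pi)$, $n\ge0$; see \cite{Da}.

\subsection*{End of the proof of Theorem \ref{spec}}
Take eigenvalues with $\re\lambda\le C\sqrt\nu$, and normalized eigenfunctions. We may assume that $k$ is fixed. By Lemma \ref{loc} there are two cases.
\begin{itemize}
\item $\lambda=ik\Omega_0+O(\sqrt\nu)$. By \eqref{lim} with $\varphi=0$, the quotient $(\lambda-ik\Omega_0)/\sqrt\nu$ tends to one of the numbers \eqref{inner}. Their real parts are at least $2\sqrt{G_0}$, with equality for $k=1$, $n=0$.
\item $\lambda=O(\sqrt\nu)$ and $\|\chi_\nu f\|\to1$. By \eqref{outer}, $\re\lambda\ge A\sqrt{k\nu/4\pi}-C\nu$.
\end{itemize}
This proves the lower bound for $\liminf\Sigma(\nu)/\sqrt\nu$.

For the upper bound take $k=1$ and either of the two scalings. Let $\zeta_0$ be the eigenvalue of $H_\infty$ with $n=0$, and consider a small closed disc centred at $\zeta_0$ that contains no other eigenvalue. On its boundary, $(\hat H-\zeta)^{-1}$ is bounded uniformly for small $\nu$. Otherwise \eqref{lim} with $\varphi=0$ would give an eigenvalue of $H_\infty$ on that circle.

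Suppose that, along a sequence $\nu\to0$, $\hat H$ has no eigenvalue in the disc. By the maximum principle, $(\hat H-\zeta_0)^{-1}$ is then uniformly bounded. Applying \eqref{lim} to $f=(\hat H-\zeta_0)^{-1}\varphi_\nu$, we find that the range of $H_\infty-\zeta_0$ contains every test function. This is impossible, since that range is a proper closed subspace.

So $\hat H$ has an eigenvalue tending to $\zeta_0$. Therefore $-L$ has eigenvalues on $X_\perp$ with real parts $2\sqrt{G_0\nu}+o(\sqrt\nu)$ and $A\sqrt{\nu/4\pi}+O(\nu)$.\qed

\end{document}
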